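\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\textbf{Isgur-Wise Function for Heavy-Light Mesons in the $D$ dimensional Potential Model without Perturbation or Cut-off.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We bound the slope, the curvature and all higher derivatives of the Isgur-Wise function from both sides, in closed form, for the exact ground state of the linear plus L\"uscher potential. The bounds hold for every dimension $D\ge3$ and all masses and couplings. A single cubic equation gives the slope to within $2.3\%$, and the range of the ratio $C/\rho^4$ is determined sharply. The slope has no finite limit at large $D$: it grows as $D^{4/3}$.
\end{abstract}

\section{Introduction:}

The Isgur-Wise function (IWF) for the string inspired potential
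\[
V(r)=\sigma r-\frac{\gamma}{r}+\mu_0,\qquad \gamma=\frac{\pi(D-1)}{24},
\]
in $D$ spatial dimensions has been studied in first order perturbation theory, with either the L\"uscher term \cite{SR1} or the linear term \cite{SR2} as parent. Roy and Choudhury \cite{RC} repeated the first calculation with the $D$ dimensional measure. For the B meson at $D=3$ they obtained the slope $\rho^2=204$, which falls to $0.093$ when the radial integrals are cut off. In both schemes the slope and the curvature $C$ tend to constants at large $D$. Neither scheme has an error estimate. More recently, numerical values have been obtained at $D=3$ for a Killingbeck potential fitted to the Cornell form \cite{Nath}.

The rigorous results we know of for this potential concern mostly its energies. There are closed-form bounds in any dimension \cite{Hall}, related approximations \cite{AFM}, and very precise numerical bootstrap bounds at fixed coupling \cite{LM}. The IWF requires radial moments. The classical inequalities relate these to level spacings \cite{BM} or to each other \cite{CMS}. The quark model upper bounds on the curvature in ref.~\cite{OV} assume a form for the wave function and take the slope as input.

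Here we bound all derivatives of the IWF directly in terms of $D$, $\sigma$, $\gamma$ and the reduced mass $\mu$. We first show that the exact wave function has only real negative zeros. This forces concavity properties on its moments, which together with the hypervirial relations confine $\rho^2$ and $C$ to narrow intervals.

The derivations occupy $\S2$. In $\S3$ we apply them to the B meson and compare with ref.~\cite{RC}.

\section{Formalism:}

We allow any $D\ge3$, $\mu>0$, $\sigma>0$ and $\gamma\ge0$, so the Cornell potential is included. Put
\begin{equation}
b=2\mu\sigma,\qquad \kappa=\frac{2\mu\gamma}{D-1},\qquad \epsilon=2\mu(E-\mu_0).
\end{equation}
The ground state $\psi$, scaled to $\psi(0)=1$, is positive for $r\ge0$ and satisfies
\begin{equation}\label{se}
r\psi''+(D-1)(\psi'+\kappa\psi)=(br^2-\epsilon r)\psi .
\end{equation}
Equivalently, $u=r^{(D-1)/2}\psi$ satisfies
\begin{equation}
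u''=Uu,\qquad U=br-\epsilon-\frac{(D-1)\kappa}{r}+\frac{L}{r^2},\qquad L=\frac{(D-1)(D-3)}{4}.
\end{equation}
By the standard theory of such equations, $\psi$ is an entire function of order at most $3/2$, and $\psi,\psi'$ decay as $\exp(-{\rm const}\cdot r^{3/2})$ on the positive axis.

\medskip\noindent
\textbf{Result 1 (wave function).} \emph{There are numbers $z_i>0$ with $\sum z_i^{-2}<\infty$ such that}
\begin{equation}\label{prod}
\psi(r)=e^{-\kappa r}\prod_{i=1}^\infty\Big(1+\frac r{z_i}\Big)e^{-r/z_i}.
\end{equation}

The analogous theorem for the one dimensional quartic oscillator is due to Hille and to Eremenko, Gabrielov and Shapiro \cite{EGS}. We use Hille's Green transform and a deformation in $D$.

\emph{Proof.} Let $D\ge3$ be real and write $r=s+iv$ with $v>0$. Both $u$ and $u'$ decay as $s\to+\infty$ at fixed $v$, because integrating the equation along a vertical segment costs only a factor $\exp O(\sqrt s)$. If $u(s_0+iv)=0$, integration of ${\rm Im}(\bar uu'')$ therefore gives
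\[
\int_{s_0}^\infty |u|^2\,{\rm Im}\,U\,ds=0,\qquad
{\rm Im}\,U=v\Big[b+\frac{(D-1)\kappa}{|r|^2}-\frac{2Ls}{|r|^4}\Big].
\]
The bracket is positive for $|r|>R=(2L/b)^{1/3}$. Hence $s_0\le R$ and $v\le R$. In particular there are no non-real zeros at $D=3$.

For $s$ sufficiently negative, ${\rm Re}\,U<0$ for all $v$. Then
\[
\partial_v^2|u|^2=2|u'|^2-2|u|^2\,{\rm Re}\,U>0 .
\]
Also $\partial_v|u|^2=0$ at $v=0$, since $u$ is a constant multiple of a real function on the negative axis. So there is no non-real zero with such an $s$. All non-real zeros thus lie in a bounded rectangle.

The eigenvalue $\epsilon$ is concave in $L$ on $L>-1/4$, hence continuous in $D$. So $\psi$ depends continuously on $D$, and the rectangle can be chosen locally uniformly in $D$. Real zeros are simple, because $\psi(0)=1$ and all other points are regular points of (\ref{se}). A conjugate pair of zeros therefore cannot converge to a real point. By Hurwitz's theorem the set of $D$ for which a non-real zero exists is both open and closed in $[3,\infty)$. It does not contain $3$, so it is empty.

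All zeros are therefore negative. Hadamard's theorem and $\psi'(0)=-\kappa$ give (\ref{prod}). The product is infinite because $\psi$ decays faster than any exponential. $\square$

It follows that
\begin{equation}\label{w}
w(r)\equiv-\frac{\psi'}{\psi}=\kappa+r\,h(r),\qquad h(r)=\sum_i\frac1{z_i(r+z_i)} .
\end{equation}
On $r>0$ the function $w$ is strictly increasing and concave, while $h$ is positive, decreasing and convex.

Let $\av{\cdot}$ be the average with the normalised weight $r^{D-1}\psi^2dr$. Put $M_k=\av{r^k}$ and $\av f_k=\av{r^kf}/M_k$. Integration by parts gives
\begin{equation}\label{x}
x_k\equiv\av w_k=\frac{(D+k-1)M_{k-1}}{2M_k},\qquad k\ge0 .
\end{equation}
Since $w$ increases, $\kappa<x_0<x_1<\cdots$. This is the log-concavity property of ref.~\cite{CMS}. Result 1 gives the following second order information as well.

\medskip\noindent
\textbf{Result 2 (moments).} \emph{Both $x_k$ and $(D+k)/(x_k-\kappa)$ are concave in $k$.}

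\emph{Proof.} Let $f_n=e^{-\beta r}\prod_{i\le n}(1+r/z_i)^2$ with $\beta=2\kappa+2\sum_{i\le n}z_i^{-1}$. These functions decrease to $\psi^2$, so their moments converge and it suffices to treat $f_n$. We have
\[
\int_0^\infty r^{s-1}f_n\,dr=\Gamma(s)\beta^{-s}P(s).
\]
The polynomial $P$ is built from the constant $1$ by one step $P(s)\to P(s)+sP(s+1)/(\beta z)$ for each factor $1+r/z$.

We claim that $P$ has only negative zeros $s_1>\dots>s_m$, with gaps larger than $1$. This is a form of a theorem of Brenti \cite{Brenti}, and it follows by induction. If it holds before a step, the new polynomial is positive at $0$, has sign $(-1)^i$ at both $s_i$ and $s_i-1$, and has sign $(-1)^{m+1}$ near $-\infty$. It thus has one zero in each of $(s_1,0)$, $(s_2,s_1-1),\dots,(-\infty,s_m-1)$, as required.

The ratio (\ref{x}) for $f_n$ is $x(s)=\beta P(s-1)/(2P(s))$ with $s=D+k$. By the claim all its residues are negative. Each step keeps $P(0)=1$ and lowers $P(-1)$ by $1/(\beta z)$, so $x(0)=\kappa$. Hence
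\[
x(s)-\kappa=s\sum_i\frac{\omega_i}{s+|s_i|},\qquad\omega_i>0 .
\]
This is concave for $s>0$. So is $s/(x(s)-\kappa)$, which is a multiple of a weighted harmonic mean of positive affine functions. $\square$

\medskip
As in ref.~\cite{RC}, the IWF is $\xi(y)=\av{\cos pr}$ with $p^2=2\mu^2(y-1)$. By (\ref{x}),
\begin{equation}\label{xi}
\xi(y)=\sum_{n\ge0}\xi_n(1-y)^n,\qquad
\xi_n=\Big(\frac{\mu^2}{2}\Big)^n\frac{D(D+1)\cdots(D+2n-1)}{(2n)!\;x_1x_2\cdots x_{2n}},
\end{equation}
with $\xi_1=\rho^2=\mu^2M_2$ and $\xi_2=C=\mu^4M_4/6$. Define $X$, $Z$, $A$ and $\theta_k$ ($k\ge2$) by
\[
X=\sqrt{x_1x_2},\qquad Z=1-\frac\kappa X,\qquad A=\frac{x_2}{x_1}-1,\qquad \frac{x_k}{x_1}=1+(k-1)\theta_kA .
\]
Here $0<Z\le1$, and $Z=1$ for the purely linear potential. Then
\begin{equation}\label{rc}
\rho^2=\frac{\mu^2D(D+1)}{4X^2},\qquad
\frac C{\rho^4}=\frac{(D+2)(D+3)}{6D(D+1)}\,\frac{1+A}{(1+2\theta_3A)(1+3\theta_4A)} .
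\end{equation}
Our main result bounds every unknown in (\ref{xi}) and (\ref{rc}).

\medskip\noindent
\textbf{Result 3 (slope, curvature and higher derivatives).} \emph{The number $X$ satisfies}
\begin{equation}\label{cubic}
4X^2(X-\kappa)=b\,(D+c),\qquad \frac1{13+9Z}<c-1<\frac1{2+2Z}.
\end{equation}
\emph{Moreover}
\begin{gather}
\frac{2Z}{3D+4+(2D-1)Z}\le A\le\frac{Z}{(D+1)(0.93+1.3Z)},\label{A}\\
\frac{5D+10}{5D+4+3k}\le\theta_k\le1 .\label{theta}
\end{gather}
\emph{If $\rho_*^2$ is the slope obtained by setting $c=7/6$ in (\ref{cubic}), then}
\begin{equation}\label{err}
\big|\ln(\rho^2/\rho_*^2)\big|<\frac1{11(D+1)} .
\end{equation}
\emph{Finally, with $\Omega=\sqrt{1+2Z}$ and uniformly in $\mu,\sigma,\gamma$,}
\begin{equation}\label{asym}
c=2+\frac3\Omega-\frac7{\Omega+1}+O(D^{-1}),\qquad (D+1)A=1-\frac1\Omega+O(D^{-1}).
\end{equation}

\emph{Proof.} Set $N=D+1$, $\eta=\kappa/x_1$, $\zeta=1-\eta$, and
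\[
q=\frac{x_2-x_1}{x_1-\kappa},\quad q'=\frac{x_1-x_0}{x_1-\kappa},\quad t=Nq,\quad
W=\frac{4X^2(x_1-\kappa)}b,\quad\delta=N-W .
\]
The definitions give
\begin{equation}\label{c}
A=\zeta q,\qquad c=1-\delta+\frac{Wq}{1+\sqrt{1+A}},\qquad Z-\frac{(1-Z)A}2\le\zeta\le Z,
\end{equation}
the last because $\eta=(1-Z)\sqrt{1+A}$. It remains to bound $\delta$ and $t$.

\emph{(i) Concavity.} Put $H_k=\av h_k=2x_k(x_{k-1}-\kappa)/(D+k-1)$. Then $x_1H_2=bW/(2N)$. Since $h$ decreases,
\begin{equation}\label{tau}
\tau\equiv\frac{H_1}{H_2}-1=\frac{1-Nq'-DA}{D(1+A)}\ge0 .
\end{equation}
By Result 2, $x_k$ and $(D+k)/(x_k-\kappa)$ lie below their linear extrapolations from $k=1,2$. At $k=0$ and at $k\ge2$ this reads
\begin{equation}\label{conc}
q\le q'\le\frac{D+2}{D+2t}\,q,\qquad \frac{D+2}{D+2+(k-2)(1-t)}\le\theta_k\le1 .
\end{equation}
From (\ref{tau}) and $q'\ge q$ we get $t+DA\le1$. As $NA=\zeta t$, it follows that
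\begin{equation}\label{crude}
t\le\frac1{1+3\zeta/4},\qquad A\le\frac1{2D+1}\le\frac17 .
\end{equation}

\emph{(ii) Hypervirial relations.} Multiply $(u^2)'''=4U(u^2)'+2U'u^2$ by $r^k$, $k\ge1$, and integrate. This gives the well known recursion
\begin{align}
(2k+1)bM_k={}&2k\epsilon M_{k-1}+(2k-1)(D-1)\kappa M_{k-2}\nonumber\\
&+\tfrac12(k-1)(k+D-3)(k-D+1)M_{k-3}.\label{hv}
\end{align}
For $k=1$ it says $\epsilon=3bD/(4x_1)-\kappa x_0$. Inserting this in the case $k=2$ gives
\[
(D-3)x_0-3(D-1)\kappa+2D\eta x_0=\frac{bD}{4X^2}(D-5+6DA).
\]
Multiplication by $W/(x_1-\kappa)$ turns this into
\begin{equation}\label{B}
3(D-1)-(D-3)\delta=(D-3+2D\eta)Wq'+6D^2A .
\end{equation}
The kinetic term is $\av{w^2}=\epsilon-bM_1+2\kappa x_0=\kappa\av w+bM_1/2$. By (\ref{w}) this means $\av{wh}_1=b/2$, that is,
\begin{equation}\label{vir}
\frac{\av{wh}_1}{x_1H_2}=1+\frac\delta W .
\end{equation}

\emph{(iii) Two covariance inequalities.} The relative variances of $r$ in $\av\cdot_1$ and of $1/r$ in $\av\cdot_2$ are, by (\ref{x}),
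\[
\nu=\frac{(N+1)x_2}{Nx_3}-1\le\frac1N,\qquad \nu'=\frac{1-DA}{D(1+A)} .
\]
We claim that
\begin{equation}\label{cov}
\eta\tau+\frac{\zeta\tau^2}{\nu'}\le\frac\delta W\le\tau\Big(1-\frac A\nu\Big).
\end{equation}
For the left inequality, insert $w=\kappa+rh$ in (\ref{vir}) to get $\delta/W=\eta\tau+\zeta\,{\rm Var}_2(h)/H_2^2$. Then apply the Cauchy-Schwarz inequality to ${\rm Cov}_2(h,1/r)=\tau H_2\av{1/r}_2$.

For the right inequality take $(f_i)=(1,r,w)$ and $(g_j)=(1,r,-h)$. By Andr\'eief's identity, $\det\av{f_ig_j}_1$ is one sixth of the average of $\det[f_i(r_l)]\det[g_j(r_l)]$ over three independent points $r_l$. The two determinants have the same sign, because $w$ and $-h$ are both concave. Hence
\[
{\rm Var}_1(r)\,{\rm Cov}_1(w,-h)\ge{\rm Cov}_1(r,w)\,{\rm Cov}_1(r,-h).
\]
The four factors are, in order, $\nu\av r_1^2$, $x_1H_2(\tau-\delta/W)$, $\av r_1x_1A$ and $\av r_1H_2\tau$. This proves (\ref{cov}). In particular
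\begin{equation}\label{cov2}
0\le\delta/W\le\tau(1-NA).
\end{equation}

\emph{(iv) Lower bounds.} By (\ref{tau}), $\delta/W\le\tau$ is equivalent to $Wq'\le1-\delta-DA$. Substitution in (\ref{B}) gives
\begin{equation}\label{low}
A(3N+2D\zeta)\ge2\zeta+2\eta\delta,\quad\text{that is,}\quad 1-t-DA\le\frac t2-\frac{\eta\delta}\zeta .
\end{equation}
Therefore $t>2/(3+2\zeta)\ge2/5$, and (\ref{conc}) gives (\ref{theta}). Also, using (\ref{c}),
\[
3NA\ge2\zeta(1-DA)\ge2Z-2DZA-(1-Z)A ,
\]
which is the lower bound in (\ref{A}).

Next combine (\ref{cov2}), (\ref{tau}) and (\ref{low}), using $q'\ge q$ and $W\le N$:
\begin{equation}\label{del}
\delta\Big[\frac{D(1+A)}{N(1-NA)}+\frac\eta\zeta\Big]\le\frac t2 .
\end{equation}
Since $A\ge2\zeta/(3N+2D\zeta)$, the first term in the bracket is at least
\[
\frac{D(3+2\zeta)}{3N-2\zeta}\ge\frac{3(3+2\zeta)}{12-2\zeta}\ge\frac32-\frac{9\eta}{10}.
\]
So the bracket is at least $3/2$, and $\delta\le t/3$. If $\zeta\ge1/2$ then $t\le8/11$ by (\ref{crude}). If $\zeta\le1/2$ the bracket exceeds $2$ and $t\le1$. In both cases $\delta<1/4$, so $W>15N/16$. Now (\ref{c}) and $\sqrt{1+A}<1.07$ yield
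\[
c-1\ge t\Big(\frac{15}{16\times2.07}-\frac13\Big)>\frac{0.239}{3+2Z}>\frac1{13+9Z}.
\]

\emph{(v) Upper bounds.} We have
\[
D-3+2D\eta+\frac{6D^2\zeta}N=3(D-1)(1+\lambda\zeta),\qquad\lambda=\frac{2D(2D-1)}{3(D^2-1)}>1.24 .
\]
In (\ref{B}) use $\delta\ge0$, $q'\ge q$ and $A\ge\zeta Wq/N$. This gives $Wq\le1/(1+\lambda\zeta)$. Since $A\le Z/4$, (\ref{c}) gives $\zeta\ge7Z/8$. Thus $\lambda\zeta>Z$ and $c-1<Wq/2<1/(2+2Z)$.

Alternatively, use $q'\ge q$, $\delta+Wq\ge t$ and $Wq\ge15t/16$ in (\ref{B}). Then
\[
\frac1t\ge1+\lambda\zeta-\frac{D\eta}{24(D-1)}\ge1+\lambda\zeta-\frac\eta{16}>0.93+1.3\zeta .
\]
With $NA=\zeta t$ and $\zeta\le Z$ this is the upper bound in (\ref{A}).

\emph{(vi) The error of the single cubic.} Along the family $4X^2(X-\kappa)=bQ$, $Z$ increases with $Q$ and $d\ln X/dQ=Z/[(1+2Z)Q]$. Between the true and the approximate solution $Q>N$. If $c\le7/6$, then
\[
N|\ln(\rho^2/\rho_*^2)|\le\frac23\Big(\frac16-\frac1{22}\Big)<\frac1{11}.
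\]
If $c>7/6$, then
\[
N|\ln(\rho^2/\rho_*^2)|\le\frac{Z(2-Z)}{3(1+Z)(1+2Z)}<\frac1{11},
\]
because $17Z^2-13Z+3>0$. This proves (\ref{err}).

\emph{(vii) Large $D$.} Write $\simeq$ for equality up to $O(D^{-1})$ with an absolute constant, and put $\vartheta=NA=\zeta t\le4/7$. By (\ref{conc}), $Nq'\simeq t$ and $N(x_3/x_2-1)\simeq\vartheta$. Hence $N\tau\simeq1-t-\vartheta$ and $N\nu\simeq N\nu'\simeq1-\vartheta$. The two sides of (\ref{cov}) then agree at leading order. Equations (\ref{cov}) and (\ref{B}) become
\[
\delta\simeq\frac{(1-t-\vartheta)(1-2\vartheta)}{1-\vartheta},\qquad\delta\simeq3-3t-4\vartheta .
\]
Eliminating $\delta$ gives $t(2-\zeta t)-2(1-\zeta t)^2\simeq0$. The $t$-derivative of the left side is $(2+4\zeta)(1-\zeta t)\ge6/7$. It vanishes at $t=2/[\omega(\omega+1)]$, where $\omega=\sqrt{1+2\zeta}\simeq\Omega$, and there $\zeta t=1-1/\omega<4/7$. So the true $t$ is within $O(D^{-1})$ of this root. Since $c\simeq1-\delta+t/2$, we obtain (\ref{asym}). $\square$

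\medskip
The shape of the IWF can be ordered exactly. We use the classical method of counting sign changes; ref.~\cite{Wang} gives a related comparison for potentials whose difference is monotone.

\medskip\noindent
\textbf{Result 4 (shape).} \emph{At fixed $D$ and $n\ge2$, the ratio $\xi_n/\rho^{2n}$ is a strictly increasing function of $g=\kappa^3/b$. At $D=3$,}
\begin{equation}\label{sharp}
0.2963\ldots=\frac5{21}+\frac{125}{168\,|a_1|^3}\le\frac C{\rho^4}<\frac5{12},
\end{equation}
\emph{where $a_1=-2.33810\ldots$ is the first zero of the Airy function. Neither constant can be improved.}

\emph{Proof.} Rescaling $r$ changes neither $g$ nor $M_{2n}/M_2^n$. Take two normalised ground states with $g_1<g_2$, rescaled to have equal $M_2$. The difference $\psi_1^2-\psi_2^2$ is nonzero and orthogonal to $1$ and $r^2$, so it changes sign at least twice. Thus $\psi_1/\psi_2$ is not monotone, and $F=r^{D-1}(\psi_1'\psi_2-\psi_1\psi_2')$ takes both signs. As $F$ vanishes at $0$ and $\infty$, its derivative
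\[
F'=r^{D-2}\psi_1\psi_2\big[(b_1-b_2)r^2-(\epsilon_1-\epsilon_2)r-(D-1)(\kappa_1-\kappa_2)\big]
\]
changes sign twice. The quadratic has two positive roots, so $b_1-b_2$ and $\kappa_1-\kappa_2$ have opposite signs. Then $g_1<g_2$ forces $b_1>b_2$.

It follows that $F$ is first positive and then negative. Hence $\psi_1^2-\psi_2^2$ has the sign pattern $(-,+,-)$, with crossings at two points $r_1<r_2$. Subtract from $r^{2n}$ the affine function of $r^2$ that equals it at $r_1$ and $r_2$. The remainder has the pattern $(+,-,+)$. Integration shows that $M_{2n}$ is smaller for $\psi_1$ than for $\psi_2$.

As $g\to\infty$, (\ref{cubic}) and (\ref{A}) give $Z\to0$ and $A\to0$. So $C/\rho^4$ tends to $(D+2)(D+3)/[6D(D+1)]$, which is $5/12$ at $D=3$. For $g=0$, $D=3$ and $b=1$ we have $\epsilon=|a_1|$. Then (\ref{hv}) gives $M_2=8\epsilon^2/15$ and $M_4=80\epsilon/63+128\epsilon^4/315$, and the left side of (\ref{sharp}) follows. $\square$

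\medskip
Three remarks connect these formulas with known cases.
\begin{itemize}
\item As $\sigma\to0$ the bounds close on the Coulomb value $\rho^2=D(D+1)(D-1)^2/(16\gamma^2)$. This agrees with equation (14) of ref.~\cite{RC} only at $D=3$. The Coulomb ground state is $e^{-\kappa r}$, and the parent function $r^{(D-3)/2}e^{-\mu\gamma r}$ used there is not an eigenfunction for $D>3$.
\item For $\gamma=0$ and $D=3$ the exact value is $c=4(45/8)^{3/2}|a_1|^{-3}-3=1.1749$. Formula (\ref{asym}) without its remainder gives $1.1699$, an error below $0.1\%$ in $\rho^2$.
\item Cubic equations of this kind are familiar from envelope and auxiliary field methods \cite{Hall,AFM}, and (\ref{asym}) is of the type produced formally by the $1/D$ expansion \cite{Chat}. What Result 3 adds is a proved error for the moments, uniform in the couplings. With (\ref{asym}) the relative errors of $\rho^2$ and $C$ are $O(D^{-2})$.
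\end{itemize}

\section{Results and Conclusion:}

For the L\"uscher value of $\gamma$, the constant $\kappa=\pi\mu/12$ is independent of $D$. We take $\sigma=0.178$ GeV$^2$ and $\mu=0.382$ GeV. This is the B meson reduced mass implied by the limiting value $\pi\mu^2/(8\sigma)=0.3215$ of the cut-off slope in ref.~\cite{RC}.

Both bounds on $c$ in (\ref{cubic}) decrease with $X$. So $X$ lies between the roots of the two algebraic equations obtained by setting $c$ equal to either bound. Equations (\ref{rc}), (\ref{A}) and (\ref{theta}) then give Table 1, where (\ref{sharp}) is also used at $D=3$. The intervals are direct evaluations of these formulas, rounded outwards.

\begin{table}[!htbp]\small
\begin{center}
\caption{Bounds on slope and curvature for the B meson. The last two columns are the slopes found in ref.~\cite{RC} with the total wave function.}
\begin{tabular}{|c|c|c|c|cc|}
\hline
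$D$ & $X$ (GeV) & $\rho^2$ & $C$ & no cut-off & cut-off\\
\hline\hline
3  & 0.5519--0.5613 & 1.389--1.438 & 0.57--0.66 & 204.4 & 0.093\\
5  & 0.6255--0.6327 & 2.73--2.80   & 1.80--2.00 & 120.4 & 0.157\\
10 & 0.7564--0.7612 & 6.92--7.02   & 9.8--10.4  & 83.2  & 0.301\\
25 & 0.9948--0.9975 & 23.83--23.97 & 103--106   & 67.2  & 0.311\\
\hline
\end{tabular}
\end{center}
\end{table}

Both perturbative columns lie far outside the allowed intervals. At $D=3$ the corresponding ratios $C/\rho^4$ are $0.27$ and $0.23$, which (\ref{sharp}) excludes for every choice of mass and couplings. The exact solution at $D=3$ falls within the range taken as expected in ref.~\cite{RC}, namely $1<\rho^2<1.6$ and $C<1$. The disagreement found there came from the approximation, and no cut-off is needed to remove it.

The behaviour at large $D$ also changes. With $\kappa$ fixed, (\ref{cubic}) gives $X\sim(\mu\sigma D/2)^{1/3}$ and $Z\to1$. Therefore
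\begin{equation}
\rho^2\sim\Big(\frac{\mu^2D^2}{4\sigma}\Big)^{2/3},\qquad C\sim\frac{\rho^4}6\qquad(D\to\infty).
\end{equation}
The finite limits $58.34$ and $0.3215$ reported for the slope are thus not properties of the model. Although $\gamma$ grows with $D$, the centrifugal barrier pushes the meson out to $r\propto D^{2/3}$, where the linear term dominates.

We have kept the kernel $\cos pr$ of refs.~\cite{SR1,SR2,RC,Nath}. If the IWF is instead identified with the overlap $\av{e^{i\mathbf p\cdot\mathbf r}}$, angular averaging multiplies $\rho^2$ by $1/D$ and $C$ by $3/[D(D+2)]$, and our bounds carry over with these factors. The agreement with the expected range depends on this choice. For the overlap, Result 1 also controls all recoils. By (\ref{w}), $-d\ln\psi^2/d(r^2)=\kappa/r+h(r)$ is completely monotone in $r^2$, and hence so is $\psi^2$. By Bernstein's theorem $\psi^2$ is a positive mixture of Gaussians, and so is its Fourier transform. The derivatives of the overlap therefore alternate in sign for every $y\ge1$.

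These statements concern the non-relativistic model. At one given parameter point a numerical solution can be more precise than our intervals, particularly for $C$ at small $D$. The results above hold at all parameter points at once, with proved errors, and they apply unchanged to the D, D$_s$ and B$_s$ mesons on inserting the appropriate $\mu$.

\end{document}
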